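\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\Real}{\operatorname{Re}}

\begin{document}
\title{Optimal resonant Hawking radiation in dynamically stable Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much of the Hawking flux of a one-dimensional condensate can be spontaneous at temperature $T$, and which strong double-barrier black holes are dynamically stable. For every localized potential the spontaneous share is below $\tanh(2\mu/k_BT)$, so it can dominate only if $k_BT<4\mu/\ln 3\simeq3.64\mu$. This bound and its frequency-resolved version are optimal. They are approached by arbitrarily high peaks of provably stable flows, obtained by placing a weak Bragg mirror behind a double barrier. The proof rests on a solution of the double-barrier problem for strong barriers. We find all stationary flows, give the resonance widths in closed form, and count all instabilities of generic flows. Between two equal barriers a stable flow has at most six density dips, and beyond a separation of about eighteen healing lengths only one flow is stable.
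\end{abstract}
\maketitle

\section{Introduction}

A black hole radiates because the vacuum of the modes that approach its horizon differs from the vacuum of those that leave it \cite{Hawking}. Sound suffers the same mismatch where a fluid turns supersonic \cite{Unruh}. Atomic condensates are a natural setting for this analog \cite{Garay,Macher,Recati,Larre}, and its observation there has been reported \cite{Steinhauer}. In a laboratory, however, the incoming modes are thermally populated, and the outgoing flux is only partly spontaneous.

Zapata, Albert, Parentani and Sols \cite{Zapata} proposed to enhance the spontaneous part with a double barrier. They found numerically that the spectrum develops sharp peaks, and gave examples in which spontaneous emission supplies most of a peak up to $k_BT=0.9\mu$, where $\mu$ is the chemical potential. From the phase of the scattering determinant they inferred that most of the sampled peaks are resonances rather than instabilities. They left a systematic stability analysis open, and conjectured that there are no strong instabilities.

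Later work, reviewed in Ref.~\cite{Review}, concentrated on correlations. Cauchy-Schwarz violation in double barriers was found numerically up to $k_BT\simeq21\mu$ \cite{deNova}, and nonseparability was studied in Ref.~\cite{Busch}. These criteria show that vacuum fluctuations take part in the emission. They do not imply that most of the emitted phonons are spontaneous. Stability has been studied for black-hole lasers \cite{Corley,Finazzi,Michel}, for single horizons \cite{Nohair}, and for double barriers fed by a prescribed incident beam \cite{Paul,Rapedius}. We know of no sharp bound on the spontaneous share, and of no stability proof for the resonant flows of Ref.~\cite{Zapata}.

Here we obtain both, within Bogoliubov theory. We find the supremum of the spontaneous share at every frequency and temperature. It is approached when a cavity mode leaks at equal rates into the normal and anomalous supersonic channels. Such a mode emits strongly without amplifying the thermal phonons that arrive from the subsonic side. The highest temperature at which a peak can be mainly spontaneous thereby rises from the $0.9\mu$ of Ref.~\cite{Zapata} to $4\mu/\ln3$, and cannot rise further. Stability follows from a count of all unstable modes at strong barriers. In that regime the count confirms the conjecture on strong instabilities, but it also shows that most flows in a long cavity are unstable.

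Section II describes the stationary flows, and Sec.~III their cavity modes and decay rates. Section IV gives the line shapes and the optimal spontaneous share. Section V counts the instabilities, and Sec.~VI discusses the scope of the results. Appendices A and B solve the mean-field and quasiparticle equations. Appendix C locates the poles and derives the scattering amplitudes.

\section{Model and stationary flows}

We set $\hbar=m=g_{\rm 1D}=\mu=k_B=1$. The condensate obeys
\begin{equation}\label{GP}
-\tfrac12\psi''+V\psi+|\psi|^2\psi=\psi ,
\end{equation}
with $V$ of compact support. A \emph{black-hole flow} is a solution with current $j>0$ and the following asymptotics. As $x\to-\infty$ it has density $\rho_u$ and subsonic velocity $q$, with $q^2<\rho_u$. To the right of the potential it is a plane wave of density $\rho_d$ and supersonic velocity $p$, with $p^2>\rho_d$. Thus $\rho_u+q^2/2=\rho_d+p^2/2=1$.

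Except in the first part of Theorem \ref{optimal}, we take
\begin{equation}\label{pot}
V(x)=\frac{\delta(x)}{2b\eps}+\frac{\delta(x-d)}{2\eps}+W(x),
\end{equation}
where $W$ is a finite sum of repulsive delta barriers in $x>d$. The model of Ref.~\cite{Zapata} is $b=1$, $W=0$. Strong barriers means $\eps\to0$ at fixed $d$, $b>0$ and $W$. The condensate and the quasiparticles both satisfy matching conditions of the form
\begin{equation}\label{match}
\psi(0)=b\eps[\psi'(0^+)-\psi'(0^-)],\qquad \psi(d)=\eps[\psi'(d^+)-\psi'(d^-)] .
\end{equation}

The potential $W$ enters through one function. Let $\Theta_E$ solve $-\frac12\Theta''+W\Theta=E\Theta$ and equal $e^{ikx}$ beyond $W$, with $k=\sqrt{2E}$ and $\Imag E\ge0$. Then $\Theta_E(d)\ne0$. This follows from self-adjointness for $\Imag E>0$, from flux conservation for $E>0$, and from convexity for $E\le0$. Define
\begin{equation}
\tau(E)=\frac{\Theta_E'(d)}{\Theta_E(d)},\qquad
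t(E)=\Imag\tau(E)=\begin{cases}k/|\Theta_E(d)|^2,&E>0,\\0,&E\le0.\end{cases}
\end{equation}
For $W=0$ and $E>0$ one has $t(E)=\sqrt{2E}$.

At $\eps=0$ the cavity $0<x<d$ is a box, whose stationary states are known \cite{Carr}. Let $\varphi(x;s)$ be the real solution of Eq.~(\ref{GP}) with $V=0$, $\varphi(0)=0$ and $\varphi'(0)=s$. For $0<s<1$,
\begin{equation}\label{sn}
\varphi=\mathsf k\alpha\,{\rm sn}(\alpha x,\mathsf k),\qquad \alpha^2=\frac{2}{1+\mathsf k^2},\qquad s=\frac{2\mathsf k}{1+\mathsf k^2}.
\end{equation}
Its zeros are spaced by $L(s)=2\mathbf K(\mathsf k)/\alpha$, where $\mathbf K$ is the complete elliptic integral of the first kind. The spacing increases from $\pi/\sqrt2$ to infinity, with $L'>0$. Put
\begin{equation}
\ell=\sqrt2\,d/\pi,\qquad N=\lfloor\ell\rfloor ,
\end{equation}
and assume throughout that $\ell$ is not an integer. For each $n=0,\dots,N-1$ there is one $s$ with $(n+1)L(s)=d$. We call the corresponding state $\varphi_n$. It has $n$ interior nodes, which become deep density dips for $\eps>0$. We write $\bar\rho$ for the average of $\varphi_n^2$ and $r=\sqrt{1-s^2}$. Then $\max\varphi_n^2=1-r<s$.

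\begin{proposition}\label{flows}
For small $\eps$ there are exactly $2N+1$ black-hole flows, up to a global phase. They are analytic in $\eps$, and $q,\rho_d=O(\eps^2)$. With the phase chosen so that $\psi\to-\tanh x$ for $x<0$, the cavity wave function tends either to $0$ or to $\sigma\varphi_n$, with $\sigma=\pm1$ and $0\le n\le N-1$.
\end{proposition}

The proof is in Appendix A. We call these the \emph{empty} flow and the \emph{filled} flows. A filled flow is \emph{in phase} if $\sigma=1$ and \emph{out of phase} if $\sigma=-1$.

\section{Bogoliubov analysis}

A perturbation $\Phi=(u,v)$ of frequency $\omega$ obeys the Bogoliubov-de Gennes (BdG) equations
\begin{equation}\label{BdG}
Hu+\psi^2v=\omega u,\qquad Hv+\psi^{*2}u=-\omega v,\qquad H=-\tfrac12\partial_x^2+V+2|\psi|^2-1 .
\end{equation}
We call a flow \emph{stable} if there is no square-integrable solution with $\Imag\omega>0$. Eigenvalues come in pairs $\omega,-\omega^*$.

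Below a cutoff $\omega_{\max}$ there are three channels: $u$ upstream, and $d1$ (normal) and $d2$ (anomalous) downstream. As in Ref.~\cite{Zapata}, each incoming channel $\alpha$ has the thermal occupation $n_\alpha=n_B(\Omega_\alpha)$. Here $n_B(\Omega)=(e^{\Omega/T}-1)^{-1}$, and $\Omega_\alpha>0$ is the comoving frequency. The spectrum of outgoing upstream phonons is \cite{Macher,Recati}
\begin{equation}\label{flux}
I(\omega)=|S_{uu}|^2n_u+|S_{ud1}|^2n_{d1}+|S_{ud2}|^2(1+n_{d2}),
\end{equation}
and pseudo-unitarity gives
\begin{equation}\label{row}
|S_{uu}|^2+|S_{ud1}|^2-|S_{ud2}|^2=1 .
\end{equation}
The spontaneous share of the flux is $|S_{ud2}|^2/I$.

The modes of the closed cavity are found in Appendix B. They are normal ($\nu=1$) or anomalous ($\nu=-1$), according to the sign of their norm. Define
\begin{equation}
\zeta=\nu\sqrt{\omega^2+s^2},\qquad \eta=\sqrt{1+\omega^2},\qquad \kappa=\sqrt{2(1+\eta)} .
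\end{equation}
In a filled cavity the positive frequencies $\omega_m$ solve
\begin{equation}\label{quant}
\int_0^{\omega_m}\frac{1+\bar\rho/\zeta}{\sqrt{2(1+\zeta)}}\,d\omega=\frac{m\pi}{d}.
\end{equation}
The normal modes have $m=1,2,\dots$. The anomalous modes have $m=1,\dots,n$ and $\omega_m<r$. In the empty cavity $s=\bar\rho=0$ and $\zeta=\nu\omega$, and the modes are given by $1+\zeta=m^2/\ell^2$ with $m\ge1$.

To each mode we assign the rates
\begin{equation}\label{rates}
\Gamma_u=\frac{b^2\eps^2}{\mathcal N}\,\frac{\kappa(\omega^2+\eta\zeta)^2}{\eta\omega},\qquad
\Gamma_{d1}=\frac{\eps^2}{\mathcal N}\,t(1+\omega)(\zeta+\omega)^2,\qquad
\Gamma_{d2}=\frac{\eps^2}{\mathcal N}\,t(1-\omega)(\zeta-\omega)^2 ,
\end{equation}
evaluated at $\omega=\omega_m$, with $\mathcal N=d\,\omega|\zeta+\bar\rho|/(1+\zeta)$. Note that $\Gamma_u>0$. The net decay rate is
\begin{equation}\label{net}
\Gamma=\nu(\Gamma_u+\Gamma_{d1}-\Gamma_{d2}).
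\end{equation}
Emission into a channel whose norm is opposite to that of the mode thus acts as gain, a mechanism familiar from embedded eigenvalues of negative energy \cite{CPV}.

We call a flow \emph{regular} if no mode has $\Gamma=0$ and no normal mode has the same frequency as an anomalous one. This condition does not involve $\eps$. For $W=0$ it excludes only countably many values of $d$ (Sec.~V).

\section{Hawking radiation spectra}

Each cavity mode below the cutoff produces a Breit-Wigner line.

\begin{theorem}\label{line}
Consider a regular flow and a cavity mode with $\omega_m<1$. For small $\eps$ the outgoing problem has exactly one eigenfrequency $\omega_\eps$ near $\omega_m$, and
\begin{equation}\label{pole}
\Real\omega_\eps=\omega_m+O(\eps),\qquad \Imag\omega_\eps=-\Gamma/2+o(\eps^2).
\end{equation}
For real $\omega$ with $|\omega-\omega_\eps|=O(\eps^2)$, and $\alpha=d1,d2$,
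\begin{equation}\label{BW}
|S_{u\alpha}(\omega)|^2=\frac{\Gamma_u\Gamma_\alpha}{(\omega-\Real\omega_\eps)^2+\Gamma^2/4}+o(1).
\end{equation}
\end{theorem}

The proof is in Appendix C. By Eq.~(\ref{row}), the same line appears in $|S_{uu}|^2-1$ with numerator $\Gamma_u(\Gamma_{d2}-\Gamma_{d1})$.

This shows what limits the bare double barrier. For $W=0$ a normal mode has $\Gamma_{d1}>\Gamma_{d2}$, and its peak cannot exceed $\Gamma_{d2}/(\Gamma_{d1}-\Gamma_{d2})$. An anomalous mode gives a high peak when it is close to instability. In that case $|S_{uu}|^2$ grows with the peak, and the thermal phonons from upstream are amplified too. Both limitations disappear if $\Gamma_{d1}=\Gamma_{d2}$, and this choice turns out to be optimal.

\begin{theorem}\label{optimal}
For $0<\omega<1$ define
\begin{equation}\label{F}
\mathcal F(\omega,T)=\frac1{1+n_B(\Omega_+)+n_B(\Omega_-)},\qquad \Omega_\pm=\left(1+\sqrt{1\pm\omega}\right)^2 .
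\end{equation}

(i) For every potential of compact support, every black-hole flow, $T>0$ and $0<\omega<\omega_{\max}$,
\begin{equation}\label{bound}
\frac{|S_{ud2}(\omega)|^2}{I(\omega)}<\mathcal F(\omega,T)<\tanh\frac2T .
\end{equation}

(ii) Let $\omega_0\in(0,1)$, and let $P,T_0,\vartheta>0$ be arbitrary. There is a potential of the form (\ref{pot}) with a stable black-hole flow that has a resonance at a frequency $\omega_r$ such that
\begin{equation}
|\omega_r-\omega_0|<\vartheta,\qquad |S_{ud2}(\omega_r)|^2>P,\qquad
\frac{|S_{ud2}(\omega_r)|^2}{I(\omega_r)}>\mathcal F(\omega_0,T)-\vartheta\quad\text{for all }T\le T_0 .
\end{equation}
\end{theorem}

Since $\mathcal F\to\tanh(2/T)$ as $\omega\to0$, both bounds in Eq.~(\ref{bound}) are sharp. In physical units, a stable flow with a mainly spontaneous Hawking peak exists if and only if
\begin{equation}\label{Tstar}
k_BT<\frac{4\mu}{\ln3}\simeq3.64\,\mu .
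\end{equation}
The peak need not lie at low frequency. At $\hbar\omega=\mu/2$, Eq.~(\ref{F}) gives a threshold of about $3.3\mu$.

\emph{Proof of (i).} Equations (\ref{flux}) and (\ref{row}) give
\begin{equation}\label{split}
I=|S_{ud2}|^2(1+n_{d1}+n_{d2})+n_{d1}+|S_{uu}|^2(n_u-n_{d1}).
\end{equation}
The incoming $u$ wave has positive wave number and the incoming $d1$ wave has negative wave number. Hence $\Omega_u<\omega<\Omega_{d1}$ and $n_u>n_{d1}$. The share is therefore less than $(1+n_{d1}+n_{d2})^{-1}$.

An incoming downstream wave with wave number of modulus $k$ has
\[
\Omega=\sqrt{\rho_dk^2+k^4/4}=pk\pm\omega ,
\]
with the upper sign for $d1$ and the lower sign for $d2$. Since $p<\sqrt2$, we get $k^2/2<\sqrt2k\pm\omega$. This forces $\omega_{\max}\le1$ and $k<\sqrt2(1+\sqrt{1\pm\omega})$. Thus $\Omega_{d1}<\Omega_+$ and $\Omega_{d2}<\Omega_-$, which proves the first inequality. The second follows because $\Omega_++\Omega_-<8$, the function $n_B$ is convex and decreasing, and $1+2n_B(4)=\coth(2/T)$.

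\emph{Proof of (ii).} We use the in-phase flow with $n=0$, which has only normal modes. The parameters are fixed in the order $d$, $W$, $b$, $\eps$.

By Eq.~(\ref{quant}), $\omega_1$ is continuous in $d$. It tends to $3$ as $\ell\downarrow1$ and to $0$ as $d\to\infty$. Choose $d$ so that $\omega_1<1$ is as close to $\omega_0$ as required, and set $k_*=\sqrt{2(1+\omega_1)}$.

To reduce $\Gamma_{d1}$ for this mode alone we use a Bragg mirror, as is done to inhibit emission in optics \cite{Yablonovitch}:
\begin{equation}\label{comb}
W(x)=\frac aM\sum_{i=1}^M\delta\!\left(x-d-\frac{(i-\frac12)\pi}{k_*}\right).
\end{equation}
At $k=k_*$ the free transfer matrix between neighboring teeth is $-1$. The comb then acts as one barrier of strength $a$, a quarter wavelength from $x=d$. Hence, for every $M$,
\begin{equation}\label{tstar}
t(1+\omega_1)=\frac{k_*}{1+4a^2/k_*^2}.
\end{equation}

Now let $k/k_*$ be a positive noninteger. The transfer matrix of one period is real, has unit determinant, and differs by $O(1/M)$ from the free one, whose eigenvalues $e^{\pm i\pi k/k_*}$ are distinct. For large $M$ its eigenvalues therefore have unit modulus, and its eigenvectors are within $O(1/M)$ of the plane waves. Across $M$ periods the outgoing wave changes only by a phase and an error $O(1/M)$. So $t(k^2/2)\to k$ as $M\to\infty$, uniformly for bounded $a$.

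This applies to the finitely many wave numbers $\sqrt{2(1\pm\omega_m)}$ with $\omega_m<1$, other than $k_*$ itself. Indeed, they all lie in $(0,2k_*)$ and differ from $k_*$.

For the first mode, $\Gamma_{d1}-\Gamma_{d2}$ is positive at $a=0$. By Eq.~(\ref{tstar}) it is negative at some fixed $a_0$ for all large $M$. It therefore vanishes at some $a\in(0,a_0)$, which we choose. For $M$ large, the other modes with $\omega_m<1$ keep $\Gamma_{d1}>\Gamma_{d2}$. Those with $\omega_m\ge1$ have $\Gamma_{d2}=0$.

Every mode now has $\Gamma\ge\Gamma_u>0$, for every $b$. The flow is regular, and by Theorem \ref{count} below it is stable for small $\eps$. On the first line, Theorem \ref{line} and Eq.~(\ref{row}) give $|S_{uu}|^2\to1$. At its center $\omega_r=\Real\omega_\eps$,
\begin{equation}
|S_{ud2}(\omega_r)|^2\to4\Gamma_{d2}/\Gamma_u\propto b^{-2}.
\end{equation}
Since $q,\rho_d\to0$, we also have $\Omega_u\to\omega_1$, $\Omega_{d1}\to\Omega_+$ and $\Omega_{d2}\to\Omega_-$. Equation (\ref{split}) becomes
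\begin{equation}\label{ideal}
I(\omega)=n_B(\omega_1)+\frac{|S_{ud2}(\omega)|^2}{\mathcal F(\omega_1,T)}+o(1),
\end{equation}
uniformly for $T\le T_0$ and within any fixed number of linewidths. Taking $b$ small and then $\eps$ small completes the proof. $\square$

Equation (\ref{ideal}) describes a true peak on top of the thermal background. It holds across the line, so the area above the background also has spontaneous share $\mathcal F$.

\section{Resonances and dynamical instabilities}

A filled cavity has one more degree of freedom, namely its particle number and the conjugate phase. Let $C=\partial_\mu\int_0^d\varphi_n^2\,dx$, with the derivative taken at fixed $d$ and $n$. Appendix C shows that $C>0$.

\begin{theorem}\label{count}
For a regular flow and small $\eps$, the eigenvalues with $\Imag\omega>0$ are exactly the following:

(a) the pair $\omega_\eps,-\omega_\eps^*$ of Eq.~(\ref{pole}), for each cavity mode with $\Gamma<0$;

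(b) for out-of-phase flows only, one purely imaginary eigenvalue $i\sqrt{b\eps s/C}\,[1+o(1)]$.

\noindent In an in-phase flow the mode (b) is replaced by a damped Josephson oscillation, with $\Real\omega\simeq\pm\sqrt{b\eps s/C}$ and $\Imag\omega\simeq-b\eps s/2$.
\end{theorem}

The proof is in Appendix C. All growth rates are $O(\sqrt\eps)$. Regular flows through strong barriers thus have no strong instabilities, as conjectured in Ref.~\cite{Zapata}. On the other hand, instability (b) is not attached to any peak at nonzero frequency. It is missed if one only examines the phase jumps across peaks.

For equal barriers the criterion can be evaluated explicitly. Define
\begin{equation}
h(\omega)=\frac{\sqrt{1+\eta}\,(\eta-\omega)^2}{4\eta\,\omega\sqrt{1-\omega}} .
\end{equation}
The factor $\sqrt{1+\eta}\,(\eta-\omega)^2/4\eta$ is decreasing in $\omega$. The factor $\omega\sqrt{1-\omega}$ increases up to $\omega=2/3$ and then decreases. So $h$ decreases on $(0,2/3]$, and on $[2/3,48/49]$ it is less than $0.09/0.139<1$. Direct substitution gives $h(0.24)>1.02$ and $h(0.25)<0.98$. Hence $h=1$ has a single root $\omega_c\simeq0.245$ in $(0,48/49]$, with $h>1$ below it and $h<1$ above it.

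\begin{corollary}\label{equal}
Let $b=1$ and $W=0$. For regular flows and small $\eps$:

(a) The in-phase flow with $n=0$ is stable for every $d$, and all $N$ out-of-phase flows are unstable.

(b) The empty flow is stable if and only if $N\le6$ and $\ell>N/\sqrt{1-\omega_c}\simeq1.15N$.

(c) The in-phase flows with $n\ge1$ are unstable whenever $\ell>8$, and hence always if $n\ge7$. For each $n=1,\dots,6$ they are stable when $\ell-(n+1)$ is positive and small.

\noindent In particular, for $d>8\pi/\sqrt2\simeq17.8$ healing lengths exactly one of the $2N+1$ flows is stable.
\end{corollary}

\emph{Proof.} For $W=0$ every normal mode has $\Gamma_{d1}>\Gamma_{d2}$ and is damped. Together with Theorem \ref{count} this gives (a).

For an anomalous mode put $X=-\zeta\ge\omega$. The ratio $(\eta X-\omega^2)/(X+\omega)$ increases with $X$, so Eq.~(\ref{rates}) yields
\begin{equation}\label{ratio}
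\Gamma_u/\Gamma_{d2}\ge b^2h(\omega).
\end{equation}
An anomalous mode with $\omega<\omega_c$ is therefore unstable. In the empty cavity Eq.~(\ref{ratio}) is an equality and $\Gamma_{d1}=0$, so the mode is damped exactly when $h<1$.

The anomalous frequencies of the empty cavity are $1-m^2/\ell^2$, for $1\le m\le N$. If $N\ge7$, the lowest is below $1-(7/8)^2=15/64<\omega_c$. If $N\le6$, they are all below $48/49$, and stability is decided by the lowest. This proves (b).

For (c) we bound the lowest anomalous frequency of a filled cavity. Averaging $\varphi'^2=s^2-2\varphi^2+\varphi^4$ and $-\varphi\varphi''=2\varphi^2-2\varphi^4$ gives $s^2=4\bar\rho-3\langle\varphi^4\rangle$. Since $\varphi^2\le1-r$, it follows that $s^2\ge(1+3r)\bar\rho$. In the anomalous band $s\le X\le1$, so $\omega\le rX$ and $(1-X)(1-\omega)\le r^2$. Therefore
\begin{equation}
1-\sqrt{\frac{1-X}{1-\omega}}
=\frac{s^2}{(X+\omega)\left[1-\omega+\sqrt{(1-X)(1-\omega)}\right]}
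\ge\frac{s^2}{X(1+r)^2}\ge\frac{s^2}{X(1+3r)}\ge\frac{\bar\rho}{X}.
\end{equation}
The integrand of Eq.~(\ref{quant}) is thus at least $1/\sqrt{2(1-\omega)}$, which gives $\omega_1\le1-(1-1/\ell)^2$. For $\ell>8$ this is below $15/64<\omega_c$, and the flow is unstable.

Finally, $s\to0$ as $\ell\downarrow n+1$, and the anomalous frequencies tend to $1-[1-m/(n+1)]^2$. For $n\le6$ these limits lie in $[13/49,48/49]$, where $h<1$. In the same limit $\Gamma_u/\Gamma_{d2}\to h$ and $\Gamma_{d1}/\Gamma_{d2}\to0$, so all anomalous modes are damped. $\square$

We can now see why regularity is generic for $W=0$. In a filled flow the frequencies and rates are analytic in $d$, so it suffices that no degeneracy holds identically. Let $d\to\infty$ at fixed $n$. The anomalous frequencies lie below $r$, which is exponentially small in $d$, while Eq.~(\ref{quant}) keeps the normal ones above $\pi/(\sqrt2d)$. Moreover, Eq.~(\ref{ratio}) makes $\Gamma<0$ for all anomalous modes. In the empty flow the degeneracies are $m^2+m'^2=2\ell^2$ and $b^2h(1-m^2/\ell^2)=1$, which have countably many solutions.

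\section{Discussion and conclusion}

The spontaneous share of the Hawking flux has the exact supremum $\mathcal F(\omega,T)$. The limit is set by the two incoming supersonic modes, whose comoving energies add up to less than $8\mu$. The more heavily populated subsonic mode can be made irrelevant by balancing the two downstream decay rates of a cavity mode, and this can be done without losing stability. For the bare double barrier, stability selects few of the stationary flows. In a long cavity with strong equal barriers, only the nodeless in-phase flow survives.

These results have limits. The bound (\ref{bound}) holds for any barrier strength, but it assumes comoving thermal populations and equal potentials at the two ends. The other results hold for $\eps$ below a threshold that we have not computed. They do not decide the individual examples of Ref.~\cite{Zapata}, whose barriers are of moderate strength. Stability here means the absence of exponentially growing linear modes, and we have not treated nonlinear stability or corrections beyond Bogoliubov theory. Finally, the optimal line is narrow, with width $\Gamma_u\propto b^2\eps^2$ and integrated spontaneous rate $\Gamma_{d2}\propto\eps^2$. An experiment of finite duration would have to trade share against signal, and Eqs.~(\ref{rates}) and (\ref{BW}) quantify that trade.

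\appendix

\section{Mean-field solutions}

We prove Proposition \ref{flows}. The amplitude $A=|\psi|$ obeys
\[
\tfrac12A''=A\left(A^2+\frac{j^2}{2A^4}-1+V\right).
\]
The bracket is positive when $A^2>\rho_u$, so $A$ has no maximum above $\sqrt{\rho_u}$. Hence $|\psi|^2\le\rho_u<1$. Away from the barriers $|\psi''|\le2$, so $\psi'(0^\pm)$ and $\psi'(d^\pm)$ are bounded independently of $\eps$. By Eq.~(\ref{match}), $\psi(0)$, $\psi(d)$ and $j$ are $O(\eps)$.

\emph{Downstream.} Since $p^2>2/3$, the density $\rho_d=j/p$ is small. Integrating the plane wave back to $x=d$ gives
\[
\psi'(d^+)=\tilde\tau\,\psi(d),
\]
where $\tilde\tau$ is an analytic function of $|\psi(d)|^2$ equal to $\tau(1)$ at zero. Conversely, all small nonzero data of this form continue to a supersonic plane wave, with $j=|\psi(d)|^2\Imag\tilde\tau>0$.

\emph{Upstream.} The solution is part of a dark soliton. We fix the global phase by writing
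\begin{equation}\label{soliton}
\psi=e^{iqx}[\gamma(x)+iq],\qquad \gamma=c\tanh[c(x_0-x)],\qquad c^2=1-\tfrac32q^2 .
\end{equation}
The small number $\psi(0)=\gamma(0)+iq$ determines $q$ and $x_0$, and $\psi'(0^-)=-1+O(|\psi(0)|^2)$. With $\psi_1=\psi'(0^+)$, the first matching condition gives
\begin{equation}\label{psi0}
\psi(0)=b\eps(1+\psi_1)+O(\eps^3),\qquad j=b\eps\Imag\psi_1+O(\eps^3),
\end{equation}
analytically in $\eps$, $\Real\psi_1$ and $\Imag\psi_1$.

\emph{Cavity.} The second matching condition is
\[
\mathcal E\equiv\psi(d)+\frac{\eps\psi'(d^-)}{1-\eps\tilde\tau}=0 .
\]
At $\eps=0$, $\mathcal E=(\psi_1/|\psi_1|)\,\varphi(d;|\psi_1|)$. For $s\ge1$ the function $\varphi$ never returns to zero. Since $\psi_1$ is bounded, it must approach either $0$ or one of the $N$ circles $|\psi_1|=s$ that correspond to the $\varphi_n$.

Near $0$, the linearization is $\mathcal E\simeq\psi_1\sin(\sqrt2d)/\sqrt2$. It is nondegenerate because $\ell$ is not an integer, so there is exactly one solution.

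Near a circle $\psi'(d^-)\neq0$, and we replace $\mathcal E=0$ by the two real equations
\[
\Real[\mathcal E^*\psi'(d^-)]=0,\qquad \eps^{-1}\Imag[\mathcal E^*\psi'(d^-)]=0 .
\]
The second is analytic at $\eps=0$, because $\Imag[\mathcal E^*\psi'(d^-)]=j+O(\eps^2)$. At $\eps=0$ they reduce to $\varphi(d;|\psi_1|)=0$ and $b\Imag\psi_1=0$. The roots $\psi_1=\pm s$ are nondegenerate, since $\partial_s\varphi(d;s)=-(n+1)L'(s)\varphi'(d)\ne0$. The implicit function theorem gives exactly two solutions.

In all cases $\psi(d)\ne0$. Otherwise $\psi$ would vanish in the cavity, contradicting Eq.~(\ref{psi0}). So $j$ is positive and $O(\eps^2)$, and the proof is complete.

\section{Exact solutions of the BdG equations}

We use the components $f=(u+v)/2$ and $g=(u-v)/2$, and the quasiparticle current
\[
J=\Imag(u^*u'+v^*v')=2\Imag(f^*f'+g^*g').
\]
In either asymptotic region the Bogoliubov dispersion relation is a quartic in $k$. For $\Imag\omega>0$ it has no real root. It therefore has two roots in each half-plane, as it does for large imaginary $\omega$. We call \emph{outgoing} the two-dimensional space of solutions that decay away from the cavity, together with its continuation in $\omega$.

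\subsection{Subsonic side}

On the background (\ref{soliton}) the solutions are known \cite{Chen,Zapata,Larre}:
\begin{equation}
u=e^{i(k+q)x}\left(\frac\omega k+\frac k2-i\gamma\right)^2,\qquad
v=e^{i(k-q)x}\left(\frac\omega k-\frac k2+i\gamma\right)^2,
\end{equation}
with $(\omega-qk)^2=\rho_uk^2+k^4/4$. Let $U$ and $U'$ be the matrices whose columns are $\Phi(0)$ and $\Phi'(0^-)$ for the two outgoing roots. Outgoing solutions satisfy $\Phi'(0^-)=\Lambda_u\Phi(0)$, with $\Lambda_u=U'U^{-1}$.

At $\eps=0$ the roots are $k=-2\omega/\kappa$ and $k=-i\kappa$. In $(f,g)$ components they have $\Phi(0)=(\pm\eta,\omega)$ and $\Phi'(0)=(2i\omega/k)(\omega,\pm\eta)$, respectively. Hence $\det U=2\eta\omega$ and
\begin{equation}\label{Lu}
\Lambda_u^0=-\frac{i\kappa}{2\eta\omega}\begin{pmatrix}\omega^2&\omega\eta\\ \omega\eta&\eta^2\end{pmatrix}
+\frac1{\eta\kappa}\begin{pmatrix}\omega^2&-\omega\eta\\-\omega\eta&\eta^2\end{pmatrix}.
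\end{equation}
For real $\omega>0$ this gives
\begin{equation}\label{Ju}
J(0)=-\frac{\kappa}{\eta\omega}\,|\omega f(0)+\eta g(0)|^2 .
\end{equation}

The map $\Lambda_u$ is analytic in $(\omega,\eps)$ near every point $(\omega,0)$ with $0\le\Imag\omega\le1$ and $\omega\ne0$. On the real axis this holds because the roots are simple. In the open half-plane the decaying space is analytic, and Eq.~(\ref{Lu}) is finite there. In particular the singularity at $\omega=i$ is removable, because near that point the expression is even in $\eta$.

Near $\omega=0$ the first root is regular in the variable $\omega/k$, which tends to $q-\sqrt{\rho_u}$. So $U$ and $U'$ are analytic there too. At $\omega=0$ the two solutions span the translation mode $(e^{iqx}\gamma',e^{-iqx}\gamma')$ and the phase mode $(u,v)=(\psi,-\psi^*)$. Since $U$ and $U'$ differ by $O(\eps)$ from their limits,
\begin{equation}\label{Lusmall}
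\Lambda_u=-\frac i\omega\begin{pmatrix}0&0\\0&1\end{pmatrix}+O(1)\qquad\text{for }|\omega|\text{ of order }\sqrt\eps .
\end{equation}

\subsection{Supersonic side}

Beyond $W$, removing the factors $e^{\pm ipx}$ from $u$ and $v$ gives a first-order system with constant coefficients. At $\eps=0$ it decouples. The outgoing wave numbers are then $-\sqrt2+\sqrt{2(1+\omega)}$ for $u$ and $\sqrt2-\sqrt{2(1-\omega)}$ for $v$. The other two have the opposite sign of the $\omega$-dependent square root.

For $\Imag\omega\ge0$ and $\omega\ne\pm1$ the two pairs are disjoint. The outgoing space is then a separated spectral subspace, and so it is analytic in $(\omega,\eps)$. This includes $\omega=0$, where it contains the phase mode.

At $\omega=1$ the two $v$ roots merge into a Jordan block. For nearby $\omega$ with $\Imag\omega>0$, exactly one $u$ root is outgoing, and hence so is exactly one of the merging roots. Its eigenvector tends to the unique eigenvector of the block. The outgoing space is thus continuous at $(\omega,\eps)=(1,0)$, and likewise at $(-1,0)$.

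Transporting this space to $x=d$ gives $\Phi'(d^+)=\Lambda_d\Phi(d)$. In $(u,v)$ components the limit of $\Lambda_d$ is ${\rm diag}[\tau(1+\omega),\tau(1-\omega^*)^*]$. For real $\omega$ the limiting current is
\begin{equation}\label{Jd}
J(d)=t(1+\omega)|u(d)|^2-t(1-\omega)|v(d)|^2 .
\end{equation}

\subsection{Cavity}

Set $\eps=0$, and let $G(x;\omega)$ be the matrix solution with $G(0)=0$ and $G'(0)=1$. The cavity frequencies are the zeros of $\det G(d;\omega)$. For the empty cavity $G$ is diagonal and elementary.

For a filled cavity we use squared eigenfunctions of the Lax pair, as Ref.~\cite{Bottman} does for the periodic problem. Put $\zeta=2\lambda^2-1$, and consider $w'=\mathsf Aw$ with
\[
\mathsf A=\begin{pmatrix}-i\lambda&\varphi\\ \varphi&i\lambda\end{pmatrix},\qquad
\mathsf B=\begin{pmatrix}\zeta+\varphi^2&2i\lambda\varphi-\varphi'\\ 2i\lambda\varphi+\varphi'&-\zeta-\varphi^2\end{pmatrix}.
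\]
The equation for $\varphi$ implies $\mathsf B'=[\mathsf A,\mathsf B]$ and $\mathsf B^2=\zeta^2-s^2$. We may therefore impose $\mathsf Bw=-\omega w$, with $\omega^2=\zeta^2-s^2$. Differentiating twice shows that $\Phi=(u,v)=(w_2^2,w_1^2)$ solves Eq.~(\ref{BdG}).

Because $\varphi(x+L)=-\varphi(x)$, this solution is a Bloch wave, $\Phi(x+L)=e^{iQL}\Phi(x)$. Eliminating $w_1$ gives
\begin{equation}\label{Q}
\frac{u'}u=\left[\ln(\zeta+\omega+\varphi^2)\right]'+2i\lambda\,\frac{\zeta+\omega-\varphi^2}{\zeta+\omega+\varphi^2},\qquad
Q=2\lambda\left\langle1-\frac{2\varphi^2}{\zeta+\omega+\varphi^2}\right\rangle ,
\end{equation}
whenever the denominator does not vanish. At $x=0$ we can normalize $\Phi=(\zeta+\omega,\zeta-\omega)$, and then $\Phi'=2i\lambda(\omega+\zeta,\omega-\zeta)$.

Since $\varphi^2$ is even, $Y(x)=[\Phi(x)-\Phi(-x)]/4i\lambda$ is also a solution. It satisfies $Y(0)=0$ and
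\begin{equation}\label{Y}
Y'(0)=(\omega+\zeta,\omega-\zeta),\qquad Y'(d)=Y'(0)\cos Qd,\qquad
Y(d)=\Sigma_\zeta\,(\zeta+\omega,\zeta-\omega),\qquad \Sigma_\zeta=\frac{\sin Qd}{2\lambda}.
\end{equation}
Using both signs of $\zeta$ at the same $\omega$, we obtain
\begin{equation}\label{detG}
\det G(d;\omega)=-\Sigma_\zeta\Sigma_{-\zeta}.
\end{equation}
This extends by continuity to $\omega=0$, $\zeta=0$ and $\lambda=0$.

All zeros are real. Indeed, a zero requires real $Q$. Integrating $(|w_2|^2-|w_1|^2)'=-2\Imag\lambda\,(|w_1|^2+|w_2|^2)$ over a period then shows that $\lambda$ is real. If $|\zeta|<s$, then $\omega$ is imaginary and $\lambda\ne0$, so Eq.~(\ref{Q}) gives $\Imag Q\ne0$. Only the bands $\zeta\ge s$ and $-1\le\zeta\le-s$ remain, and in them $\omega$ is real.

In these bands $|w_2|^2-|w_1|^2$ is constant, and the ratio $|w_2|^2/|w_1|^2$ equals $(\zeta+\varphi^2+\omega)/(\zeta+\varphi^2-\omega)$. Integrating
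\[
(w_2^*\partial_\lambda w_2-w_1^*\partial_\lambda w_1)'=i(|w_1|^2+|w_2|^2)
\]
over a period gives
\begin{equation}\label{dQ}
\frac{dQ}{d\lambda}=\frac{2(\zeta+\bar\rho)}{\omega},\qquad \frac{dQ}{d\omega}=\frac{1+\bar\rho/\zeta}{2\lambda}.
\end{equation}
These derivatives never vanish, because $\bar\rho<s\le|\zeta|$.

At the band edges $\omega=0$ one has $u\propto\varphi'+2i\lambda\varphi$, whose phase advances by $\pi$ over a length $L$. So $Qd$ is a multiple of $\pi$ there, and Eq.~(\ref{quant}) follows.

To count the anomalous modes, follow the lower band with $\omega\le0$, where the denominator in Eq.~(\ref{Q}) is strictly negative. Then $Qd$ runs monotonically from $0$ at $\lambda=0$ to $(n+1)\pi$ at the band edge. At $\lambda=0$ we have $\Sigma_\zeta\ne0$, by Eq.~(\ref{dQ}). There are thus exactly $n$ anomalous modes.

Each factor in Eq.~(\ref{detG}) has only simple zeros. For a regular flow the nonzero cavity frequencies are therefore simple. The origin is a double zero for a filled cavity, and is not a zero for the empty one.

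Finally, let $Y=(Y_u,Y_v)$ be the real mode at $\omega_m$, and let $\Phi$ be a solution at $\omega$ with $\Phi(0)=0$. Green's identity reads
\begin{equation}\label{Green}
(\omega-\omega_m)\int_0^d(Y_uu-Y_vv)\,dx=\tfrac12Y'(d)\cdot\Phi(d).
\end{equation}
Take for $\Phi$ the family (\ref{Y}) and let $\omega\to\omega_m$. With Eq.~(\ref{dQ}) this gives
\begin{equation}\label{norm}
\int_0^d(Y_u^2-Y_v^2)\,dx=\frac{d\,\omega(\zeta+\bar\rho)}{1+\zeta}=\nu\mathcal N .
\end{equation}
For the empty cavity the same formula follows by direct integration, with the same $Y'(0)$.

\section{Poles and scattering amplitudes}

We prove Theorems \ref{line} and \ref{count} with a matching determinant, or Evans function \cite{AGJ}.

\subsection{Location of unstable eigenvalues}

Let $\Phi$ be an eigenfunction with $\Imag\omega>0$. Norm conservation gives $\|u\|=\|v\|$. Take the inner products of Eqs.~(\ref{BdG}) with $u$ and $v$. Since $H\ge-1$ and $|\psi|\le1$, we find
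\[
|\Real\omega|\le2,\qquad \Imag\omega\le1 .
\]
It therefore suffices to examine the limit points of unstable eigenvalues as $\eps\to0$.

\subsection{Nonzero limit points}

Away from $\omega=0$ the maps $\Lambda_u$ and $\Lambda_d$ are bounded. With $y=\Phi'(0^+)$, the matching conditions become
\begin{equation}\label{M}
\Phi(0)=b\eps(1+b\eps\Lambda_u)^{-1}y,\qquad
\mathcal M(\omega,\eps)\,y\equiv(1-\eps\Lambda_d)\Phi(d)+\eps\Phi'(d^-)=0 .
\end{equation}
Since $\mathcal M\to G(d;\omega)$, a nonzero limit point must be a cavity frequency. By symmetry we may take it to be $\omega_m>0$. Suitably normalized, the eigenfunction tends to $Y$ in the cavity. Hence
\[
\Phi(0)=b\eps Y'(0)+o(\eps),\qquad \Phi(d)=-\eps Y'(d)+o(\eps).
\]

The current $J$ is continuous across the barriers, and every solution obeys
\begin{equation}\label{balance}
2\Imag\omega\int_0^d(|u|^2-|v|^2)\,dx=J(0)-J(d).
\end{equation}
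Equations (\ref{Ju}), (\ref{Jd}) and (\ref{Y}) give
\[
J(0)=-\mathcal N\Gamma_u+o(\eps^2),\qquad J(d)=\mathcal N(\Gamma_{d1}-\Gamma_{d2})+o(\eps^2).
\]
With Eq.~(\ref{norm}) we obtain $\Imag\omega=-\Gamma/2+o(\eps^2)$. No unstable eigenvalue can therefore approach a mode with $\Gamma>0$. This step uses only the continuity of $\Lambda_d$, so it also covers $\omega_m=1$.

If $\omega_m<1$, then $\det\mathcal M$ is analytic near $(\omega_m,0)$ and has a simple zero there. It has exactly one nearby zero $\omega_\eps=\omega_m+O(\eps)$, to which the same balance applies. This proves Eq.~(\ref{pole}). Every mode with $\Gamma<0$ has $\omega_m<1$, so each such mode yields exactly one unstable pair.

\subsection{The origin}

Here $\Lambda_u$ is singular, so we write $\Phi(0)=U\mathbf c$ instead. The first matching condition is $(U+b\eps U')\mathbf c=b\eps y$. Together with the second, it gives a linear system for $(\mathbf c,y)$. Its $4\times4$ determinant $\mathcal D(\omega,\eps)$ is analytic near $(0,0)$, and
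\[
\mathcal D(\omega,0)=\det U\,\det G(d;\omega).
\]
In a small fixed disk, $\mathcal D$ thus has one zero for the empty flow and three for a filled flow. The phase mode is outgoing on both sides, so $\omega=0$ is a zero for every $\eps$. This settles the empty flow.

For a filled flow, multiply $\psi$ by $\sigma$, which leaves Eq.~(\ref{BdG}) unchanged. Then $\psi=\varphi+O(\eps)$ in the cavity, and
\[
\psi(0)=b\eps(s+\sigma)+O(\eps^2),\qquad \psi(d)=-\eps\varphi'(d)+O(\eps^2).
\]
At $\eps=0$ the BdG equations are $L_+f=\omega g$ and $L_-g=\omega f$, where $L_\pm=-\frac12\partial_x^2+(2\pm1)\varphi^2-1$. The operator $L_+$ with Dirichlet conditions is invertible, because $L_+\partial_s\varphi=0$ and $\partial_s\varphi(d)\ne0$. The function $\chi=\partial_\mu\varphi_n$ solves $L_+\chi=\varphi$, and $C=2\int_0^d\varphi\chi\,dx$.

To see that $C>0$, restore $\mu$ in Eq.~(\ref{sn}) and keep $\alpha=2(n+1)\mathbf K/d$. Then $\mu=\alpha^2(1+\mathsf k^2)/2$ and $\int_0^d\varphi^2dx=2(n+1)\alpha(\mathbf K-\mathbf E)$, where $\mathbf E$ is the complete elliptic integral of the second kind. Both have positive derivative in $\mathsf k$.

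Now let $|\omega|$ be of order $\sqrt\eps$. By Eq.~(\ref{Lusmall}), Eq.~(\ref{M}) is still valid and $\Phi(0)=b\eps y+O(\eps^{3/2})$. Normalize $g'(0^+)=s$, and choose $f'(0^+)$ so that the $f$ component of $\mathcal My$ vanishes. This is possible because $L_+$ is invertible. In $C^1[0,d]$ we then have
\[
f=\omega\chi+O(\eps),\qquad g=\varphi+O(\eps).
\]
The remaining condition is $R(\omega)=0$, where $R$ is the $g$ component of $\mathcal My$. It is analytic in $\omega$, and
\[
g(0)=b\eps s+O(\eps^{3/2}),\qquad g(d)=R-\eps\varphi'(d)+O(\eps^2).
\]

Equations (\ref{GP}) and (\ref{BdG}) imply the exact identity
\begin{equation}
\omega\int_0^d(\psi^*u+\psi v)\,dx=-\tfrac12\Big[\psi^*u'-\psi^{*\prime}u-\psi v'+\psi'v\Big]_{0^+}^{d^-}.
\end{equation}
The left side is $C\omega^2+O(\eps^{3/2})$. Up to $O(\eps^{3/2})$, half the bracket equals $\psi g'-\psi'g$, which is $\sigma b\eps s$ at $x=0$ and $-\varphi'(d)R$ at $x=d$. Hence
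\begin{equation}
\varphi'(d)\,R(\omega)=C\omega^2-\sigma b\eps s+O(\eps^{3/2}).
\end{equation}
By Rouch\'e's theorem, $R$ has zeros at $\omega=\pm\sqrt{\sigma b\eps s/C}+O(\eps)$. Together with $\omega=0$, these exhaust the three zeros of $\mathcal D$.

For $\sigma=-1$ exactly one of them lies in the upper half-plane. The symmetry $\omega\to-\omega^*$ makes it purely imaginary.

For $\sigma=1$, put $\omega_J=\sqrt{b\eps s/C}$ and apply Eq.~(\ref{balance}) to the zero near $\omega_J$. The integral equals $2C\omega_J+O(\eps)$. Equation (\ref{Lusmall}) gives $J(0)=-2(b\eps s)^2/\omega_J+O(\eps^2)$, while $J(d)=O(\eps^2)$. Thus $\Imag\omega=-\frac12b\eps s\,[1+o(1)]<0$. This completes the proof of Theorem \ref{count}.

\subsection{Line shape}

Let $\omega$ be real and close to $\omega_m<1$. Let $Z$ be the solution on $x>d$ with unit incoming flux in channel $\alpha=d1$ or $d2$, and with $Z(d)=0$. At $\eps=0$ it has only a $u$ component for $d1$, and only a $v$ component for $d2$. Up to a phase, that component is
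\[
\frac1{\sqrt t}\left[\frac{\Theta^*(x)}{\Theta^*(d)}-\frac{\Theta(x)}{\Theta(d)}\right],
\]
evaluated at $E=1\pm\omega$. So $|Z'(d)|\to2\sqrt{t(1\pm\omega)}$.

The scattering state differs from $Z$ on $x>d$ by an outgoing solution. It therefore satisfies $\mathcal My=\eps Z'(d)$. Near the simple zero,
\[
\mathcal M^{-1}=\frac{\mathcal P_\eps}{\omega-\omega_\eps}+O(1),
\]
and $\mathcal P_\eps$ tends to the residue of $G(d;\omega)^{-1}$. By Eqs.~(\ref{Green}) and (\ref{norm}), that residue is $Y'(0)Y'(d)^{T}/(2\nu\mathcal N)$. For $|\omega-\omega_\eps|=O(\eps^2)$ the cavity field is thus
\[
\Phi=\frac{\eps\,Y'(d)\cdot Z'(d)}{2\nu\mathcal N(\omega-\omega_\eps)}\,Y+o(\eps^{-1}).
\]
The squared modulus of the coefficient is $\Gamma_\alpha/(\mathcal N|\omega-\omega_\eps|^2)$ to leading order. A unit amplitude of $Y$ radiates the upstream flux $\mathcal N\Gamma_u$. The product of these two quantities is Eq.~(\ref{BW}), which completes the proof of Theorem \ref{line}.

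\end{document}
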